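\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}

\title[The Kuznetsov equation with kernels of positive type]{The Kuznetsov equation with nonlocal-in-time dissipation: large data and kernels of positive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In media with Gurtin--Pipkin heat conduction, intense sound is described by the Kuznetsov equation with a memory term. We prove that its Dirichlet problem is locally well-posed for compatible nondegenerate data of any size, uniformly over bounded families of kernels of positive type that satisfy a nonresonance condition. No coercivity of the kernel is needed. Without the quadratic gradient nonlinearity, positivity alone suffices; with it, a counterexample shows that positivity alone does not. The gradient nonlinearity also imposes a boundary relation that conflicts with the solution space previously used for this problem. We identify the resulting compatibility conditions, which are necessary and sufficient for the class of completely monotone kernels. Finally, we establish convergence with respect to the kernel on every interval on which the limiting solution stays regular and nondegenerate, with rates for Abel kernels and for the whole range of Mittag-Leffler kernels.
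\end{abstract}
\maketitle

\section{Introduction}
Replacing Fourier's law by a heat flux law with memory in the equations of sound motion leads to a nonlocal version of the Kuznetsov equation \cite{KMN0,KMN}. We study the problem
\begin{equation}\label{ibvp}
\left\{\begin{aligned}
&(1+2k\psi_t)\psi_{tt}-c^2\Delta\psi-K*\Delta\psi_t+2\ell\,\nabla\psi\cdot\nabla\psi_t=0&&\text{in }\Omega\times(0,T),\\
&\psi=0&&\text{on }\partial\Omega\times(0,T),\\
&(\psi,\psi_t)=(\psi_0,\psi_1)&&\text{in }\Omega\times\{0\},
\end{aligned}\right.
\end{equation}
where $c>0$ and $k,\ell\in\mathbb R$. For $\ell=0$ this is the Westervelt equation in potential form. The kernel $K$ contains small physical parameters, so one wants existence times and bounds that are uniform in $K$.

\subsection*{State of the art}
The closest work is that of Kaltenbacher, Meliani, and Nikoli\'c \cite{KMN}, which builds on the analysis of $K=\varepsilon\delta_0$ in \cite{KN} and of the pressure form of the Westervelt equation in \cite{KMN0}. Their Theorem~3.1 asserts uniform well-posedness of \eqref{ibvp} for short times and for $H^4\times H^4$ data that are small in the energy norm. It assumes, for $t<T_0$ and with uniform constants, that
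\begin{align}
&K\in L^1(0,T_0)\ \text{ or }\ K=\varepsilon\delta_0,\qquad |K|([0,T_0))\le A,\tag{A1}\\
&\textstyle\int_0^t(K*y_t)\,y\,ds\ge-C|y(0)|^2,\tag{A2}\\
&\textstyle\int_0^t(K*y)\,y\,ds\ge C^{-1}\int_0^t|K*y|^2\,ds.\tag{A3}
\end{align}
The solution is asserted to satisfy $\Delta\psi=0$ on $\partial\Omega$. However, the trace of the equation reads
\begin{equation}\label{trace}
c^2\Delta\psi+K*\Delta\psi_t=\ell\,\partial_t|\nabla\psi|^2\qquad\text{on }\partial\Omega\times(0,T),
\end{equation}
and for $\ell\ne0$ the theorem therefore fails as stated; see Proposition~\ref{prop:nec}.

More recently, Lehner and Meliani \cite{LM} treated a related first-order system of Westervelt type with completely monotone kernels, leaving its Kuznetsov counterpart open for singular kernels. Global small solutions of a fractionally damped third-order model are constructed in \cite{MS}. We know of no uniform result for \eqref{ibvp} that takes \eqref{trace} into account.

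\subsection*{Main results}
Theorem~\ref{thm:main} corrects and extends \cite[Theorem 3.1]{KMN} as follows.
\begin{itemize}
\item The data need not be small. They only have to be compatible and to satisfy $1+2k\psi_1>0$.
\item The coercivity (A3) is replaced by positivity, and $K$ may be a measure.
\item Assumption (A2) is not needed if $\ell=0$. If $\ell\ne0$, it is replaced by a weaker nonresonance condition, which holds uniformly for all Mittag-Leffler kernels.
\end{itemize}
Theorem~\ref{thm:limit} removes the restriction to short times, both for small data and in the singular limits. One would like positivity to suffice also for $\ell\neq0$. Theorem~\ref{thm:counter} shows that this is false, even under (A3) and for small data.

\subsection*{Organization of the paper}
Section~\ref{sec:kernels} introduces the kernels and our assumptions on them. Section~\ref{sec:analysis} contains the uniform well-posedness and the limiting analysis. Section~\ref{sec:nec} concerns the necessity of the assumptions.

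\subsection*{Notational conventions}
The domain $\Omega\subset\mathbb R^n$, $n\le3$, is bounded and of class $C^4$. We write $L^p(H^j)$ for $L^p(0,t;H^j(\Omega))$ when the final time is clear. A \emph{kernel} is a real Radon measure $K$ on $[0,\infty)$. We set
\[
K*y(t)=\int_{[0,t]}y(t-s)\,K(ds),\qquad \kappa(t)=K([0,t]),\qquad 1*y(t)=\int_0^ty\,ds,
\]
and a hat denotes the Laplace transform. We use the norms
\begin{gather*}
\|y\|_{W(H)}=\|y(0)\|_H+\|y_t\|_{L^1(H)},\qquad
\|\psi\|_{\mathrm E}=\|\psi_t\|_{L^\infty(L^2)}+\|\psi\|_{L^\infty(H^1)},\\
\|\psi\|_{X_T}=\|\psi\|_{W^{2,\infty}(0,T;H^2)}+\|\psi\|_{W^{1,\infty}(0,T;H^3)}+|\ell|\,\|\psi\|_{L^2(0,T;H^4)}.
\end{gather*}
The space $X_T$ consists of the functions that vanish on $\partial\Omega$ and have finite $X_T$ norm.

\section{Modeling and relevant classes of kernels}\label{sec:kernels}
We refer to \cite{KMN0,KMN} for the derivation of the following kernels. Here $\delta$ is the sound diffusivity, $\tau$ the thermal relaxation time, and $\tau_\theta$ a scaling constant.

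\subsubsection*{(I) Abel kernels}
These are $K=\delta\tau_\theta^{-\alpha}g_\alpha$, where $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ for $0<\alpha<1$, and $g_0=\delta_0$.

\subsubsection*{(II) Mittag-Leffler kernels}
For $0<\alpha,\beta\le1$, these are
\begin{equation}\label{ML}
K_\tau(t)=\delta\Big(\frac{\tau_\theta}\tau\Big)^{\alpha-\beta}\frac{t^{\beta-1}}{\tau^\beta}E_{\alpha,\beta}\big(-(t/\tau)^\alpha\big),\qquad
\widehat K_\tau(\lambda)=\frac{\delta(\tau_\theta/\tau)^{\alpha-\beta}}{(\tau\lambda)^{\beta-\alpha}+(\tau\lambda)^\beta}.
\end{equation}

We call a kernel \emph{completely monotone} if it is the sum of a nonnegative multiple of $\delta_0$ and a locally integrable completely monotone function. This covers (I), and (II) with $\alpha\le\beta$; see \cite[Section 2]{KMN}.

\subsection*{Assumptions on the memory kernel}
Fix $\sigma,A,M>0$. The first assumption expresses boundedness and positivity:
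\begin{equation}\tag{K1}
\int_{[0,\infty)}e^{-\sigma t}\,d|K|\le A,\qquad \re\widehat K(\lambda)\ge0\quad\text{for }\re\lambda=\sigma .
\end{equation}
By the Poisson formula, $\re\widehat K\ge0$ then holds for $\re\lambda\ge\sigma$. The second assumption is the \emph{nonresonance condition}
\begin{equation}\tag{K2}
|c^2+\lambda\widehat K(\lambda)|\ge1/M\qquad\text{for }\re\lambda=\sigma .
\end{equation}
It says that the effective squared sound speed stays away from zero at all frequencies. Lemma~\ref{lem:old} below derives (K1) and (K2) from (A1)--(A3).

\section{Analysis of the nonlocal Kuznetsov equation}\label{sec:analysis}

\subsection*{Assumptions on the data}
Fix $r>0$. We consider $\psi_0,\psi_1\in H^4(\Omega)\cap H^1_0(\Omega)$ with
\begin{equation}\label{data}
\I:=\|\psi_0\|_{H^4}+\|\psi_1\|_{H^4}\le r,\qquad 1+2k\psi_1\ge1/r,
\end{equation}
and we define
\[
\psi_2=\frac{c^2\Delta\psi_0-2\ell\nabla\psi_0\cdot\nabla\psi_1}{1+2k\psi_1},\qquad
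h=\Delta\psi_1,\qquad h_0=2\ell\big(\nabla\psi_0\cdot\nabla\psi_2+|\nabla\psi_1|^2\big).
\]
The compatibility conditions are
\begin{align}
\psi_2=h=h_0&=0\quad\text{on }\partial\Omega,\tag{C1}\\
\partial_\nu h&=0\quad\text{on }\partial\Omega.\tag{C2}
\end{align}
Both hold for data in $H^4_0\times H^4_0$. For $\ell=0$, (C1) is the condition $\Delta\psi_0=\Delta\psi_1=0$ on $\partial\Omega$ imposed in \cite{KMN}.

We call $(K,\psi_0,\psi_1)$ \emph{admissible} if
\begin{itemize}
\item (K1), \eqref{data}, and (C1) hold, and
\item in case $\ell\ne0$, also (K2) holds, and either $K$ is completely monotone or (C2) holds.
\end{itemize}
The \emph{fixed parameters} are $\Omega,c,k,\ell,\sigma,A,M,r$.

\subsection{Uniform well-posedness}
We add an artificial diffusivity $\mu\in(0,1]$, estimate the regularized solutions independently of $\mu$ and $K$, and let $\mu\searrow0$.

\subsubsection{Estimates for the memory operator and its inverse}
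Assume (K1) and set
\[
Y(\lambda)=c^2/\lambda+\widehat K(\lambda)+\mu,\qquad D=1/Y,\qquad R=D/\lambda .
\]
Since $\re Y\ge\mu$, these functions are bounded and holomorphic for $\re\lambda>\sigma$. They define causal convolution operators on $L^2_{\rm loc}([0,\infty);H)$, for any Hilbert space $H$, which we denote by the same letters. Thus
\[
Yy=c^2\,1*y+K*y+\mu y,\qquad D=Y^{-1},\qquad Ry=1*Dy.
\]
These operators commute with operators acting in $x$, and with $\partial_t$ on functions vanishing at $t=0$. Adding $\mu$ increases $|Y|$, so (K2) gives $|R|\le M$ on $\re\lambda=\sigma$.

Let $\langle y,z\rangle_t=\int_0^te^{-2\sigma s}(y,z)_H\,ds$. For $Z\in\{Y,D\}$, causality and Plancherel's theorem give
\begin{equation}\label{form}
|y|_{Z,t}^2:=\langle Zy,y\rangle_t=\frac1{2\pi}\int_{\mathbb R}\re Z(\lambda)\,\big\|\widehat{y\mathbf 1_{(0,t)}}(\lambda)\big\|_H^2\,d\xi,\qquad\lambda=\sigma+i\xi .
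\end{equation}
This is a Hilbert norm of $y\mathbf 1_{(0,t)}$, whose scalar product is given by $2(y,z)_Z=\langle Zy,z\rangle_\infty+\langle Zz,y\rangle_\infty$. For $H=H^j(\Omega)$ we put
\[
Z_j(y)=Z_j(y;t)=\sup_{s\le t}|y|_{Z,s}.
\]
By \eqref{form}, time-independent linear estimates, such as product and elliptic estimates, carry over to these norms.

Below, $\gamma$ is an absolutely continuous function of time with values in the bounded operators between two Hilbert spaces. We write $\gamma y$ for $s\mapsto\gamma(s)y(s)$, and $\gamma(s)y$ when the coefficient is frozen at time $s$.

\begin{lemma}\label{lem:calc}
Let $t\le T$. The following hold, with constants depending only on $\Omega,c,\sigma,T$ and, in \textup{(v)}, on $M$.
\begin{enumerate}
\item[(i)] $Y_j(Dy)=D_j(y)$, $\ \|1*y\|_{L^\infty(H^j)}\lesssim Y_j(y)$, and $D_j(1*y)\le\int_0^tD_j(y;s)\,ds$.
\item[(ii)] $D_j(y)\lesssim\|y\|_{W(H^j)}$ and $|\langle Dy,G\rangle_t|\lesssim\|y\|_{W(L^2)}D_0(G)$.
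\item[(iii)] $|\gamma y|_{Z,t}\le|\gamma(t)y|_{Z,t}+\int_0^t|\gamma_t(s)y|_{Z,s}\,ds$. If $\gamma$ maps into $L^2(\Omega)$, then
\[
|\langle D(\gamma y)-\gamma Dy,G\rangle_t|\le4D_0(G)\int_0^t|\gamma_t(s)y|_{D,s}\,ds .
\]
\item[(iv)] $\langle\gamma Yy,\gamma y\rangle_t\ge|\gamma(t)y|_{Y,t}^2-2\int_0^t|\gamma_t(s)y|_{Y,s}|\gamma(s)y|_{Y,s}\,ds$.
\item[(v)] Assume \textup{(K2)}. If $y(0)=0$, then $D_j(y)\lesssim Y_j(y_t)$. For any $y$ with $y_t=f_1+f_2$,
\[
D_2(y)^2\lesssim Y_3(y)D_1(f_1)+\big(\|y\|_{C([0,t];H^2)}+\|f_2\|_{L^1(H^2)}\big)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is $\langle YDy,Dy\rangle_t=\langle Dy,y\rangle_t$. The second follows from
\[
|y|_{Y,t}^2\ge c^2\langle1*y,y\rangle_t\ge\tfrac{c^2}2e^{-2\sigma t}\|1*y(t)\|^2.
\]
For the third, $(1*y)\mathbf 1_{(0,t)}$ is the integral over $s\in(0,t)$ of the right shifts of $y\mathbf 1_{(0,s)}$ by $t-s$. Right shifts do not increase the norm \eqref{form}.

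(ii) The Poisson formula and $Y(2\sigma)\ge c^2/(2\sigma)$ give
\begin{equation}\label{poisson}
\frac1{2\pi}\int_{\mathbb R}\frac{\re D(\lambda)}{|\lambda|^2}\,d\xi=\frac{D(2\sigma)}{2\sigma}\le c^{-2}.
\end{equation}
The first claim follows from this and from
\begin{equation}\label{cut}
\lambda\,\widehat{y\mathbf 1_{(0,t)}}=\widehat{y_t\mathbf 1_{(0,t)}}+y(0)-e^{-\lambda t}y(t).
\end{equation}
Next, $\langle Dy,G\rangle_t=2(y\mathbf 1_{(0,t)},G\mathbf 1_{(0,t)})_D-\langle DG,y\rangle_t$. We apply the Cauchy--Schwarz inequality to the first term. In the second we integrate by parts in time, using $\|1*DG\|_{L^\infty(L^2)}\lesssim D_0(G)$ from (i).

(iii) The first claim is the triangle inequality applied to
\begin{equation}\label{layers}
\gamma y\mathbf 1_{(0,t)}=\gamma(t)y\mathbf 1_{(0,t)}-\int_0^t\gamma_t(s)y\mathbf 1_{(0,s)}\,ds .
\end{equation}
We use \eqref{layers} for $y$ and for $Dy$. By causality,
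\begin{align*}
\langle D(\gamma y)-\gamma Dy,G\rangle_t
&=-\int_0^t\big\langle D(\gamma_t(s)y\mathbf 1_{(0,s)}),G\mathbf 1_{(s,t)}\big\rangle_\infty ds\\
&=-2\int_0^t\big(\gamma_t(s)y\mathbf 1_{(0,s)},G\mathbf 1_{(s,t)}\big)_D\,ds .
\end{align*}
The norm of $G\mathbf 1_{(s,t)}$ is at most $2D_0(G)$, which proves the second claim.

(iv) Write $\gamma^*\gamma(s)=\gamma^*\gamma(t)-\int_s^t(\gamma^*\gamma)_t$. Fubini's theorem gives
\[
\langle\gamma Yy,\gamma y\rangle_t=|\gamma(t)y|_{Y,t}^2-2\int_0^t\big(\gamma_t(s)y\mathbf 1_{(0,s)},\gamma(s)y\mathbf 1_{(0,s)}\big)_Y\,ds .
\]

(v) On $\re\lambda=\sigma$ we have
\begin{equation}\label{DY}
\re D=|D|^2\re Y\le M^2|\lambda|^2\re Y .
\end{equation}
The first claim follows from \eqref{cut}, \eqref{DY}, \eqref{poisson}, and (i). For the second, extension to $\mathbb R^n$ shows that
\[
\|w\|_{H^2}^2\lesssim\|w\|_{H^3}\|w_1\|_{H^1}+\|w_2\|_{H^2}^2\qquad\text{whenever }w=w_1+w_2.
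\]
Take $w=\widehat{y\mathbf 1_{(0,t)}}$ and $w_1=\lambda^{-1}\widehat{f_1\mathbf 1_{(0,t)}}$, multiply by $\re D$, and integrate in $\xi$. For the first term, use $\re D/|\lambda|\le M(\re Y\re D)^{1/2}$. For the second, use \eqref{cut} and \eqref{poisson}.
\end{proof}

We regularize $\kappa$ by $\kappa_\mu=\kappa*j_\mu$, where $j_\mu=\mu^{-1}\mathbf 1_{(0,\mu)}$. Then $\kappa_\mu(0)=0$, the derivative $\kappa_\mu'=K*j_\mu$ is locally bounded, and
\begin{equation}\label{kappa}
\|\kappa_\mu'\|_{L^1(0,T)}\le Ae^{\sigma T},\qquad\|\kappa_\mu-\kappa\|_{L^1(0,T)}\le\mu Ae^{\sigma T}.
\end{equation}

\begin{lemma}\label{lem:CM}
If $K$ is completely monotone, then
\[
\|Dy\|_{L^1(L^2)}+\|D(\kappa_\mu'y)\|_{L^1(L^2)}\le(c^{-2}+16)\|y\|_{W(L^2)}.
\]
\end{lemma}

\begin{proof}
Here $Y$ is a Stieltjes function, so $D=1/Y$ is a complete Bernstein function \cite[Theorem 7.3]{SSV}. Since $D(0+)=0$ and $D\le1/\mu$ on $(0,\infty)$, we have
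\[
Dy=\|\pi\|_{L^1}y-\pi*y\qquad\text{with }\pi\ge0,\quad\|\pi\|_{L^1(0,\infty)}\le1/\mu.
\]
Hence $R$ is convolution with the nonnegative function $\int_t^\infty\pi$, whose integral is $R(0+)\le c^{-2}$. This bounds $Dy=\partial_tRy$.

Moreover, $D\kappa_\mu'=j_\mu-c^2Rj_\mu-\mu Dj_\mu$ has $L^1(0,\infty)$ norm at most $4$. Since $\kappa'_\mu\ge0$, the function $D(\kappa_\mu'\mathbf 1_{(0,s)})$ is nonpositive on $(s,\infty)$. It equals $D\kappa'_\mu$ on $(0,s)$ and has integral zero, so its $L^1$ norm is at most $8$. Now apply \eqref{layers} with $\kappa_\mu'$ in place of $y$ and $y$ in place of $\gamma$.
\end{proof}

\subsubsection{A regularized problem}
From now on,
\[
m=1+2k\psi_t,\qquad a=1/m,\qquad b=2\ell\nabla\psi,\qquad v=\psi_{tt}.
\]
We consider
\begin{equation}\label{reg}
m\psi_{tt}+b\cdot\nabla\psi_t-c^2\Delta\psi-(K+\mu\delta_0)*\Delta(\psi_t-\psi_1)=\kappa_\mu h
\end{equation}
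in the class $\mathbb E_t$ of functions with $v\in L^2(0,t;H^3)\cap H^1(0,t;H^1_0)$ and $(\psi,\psi_t,v)(0)=(\psi_0,\psi_1,\psi_2)$. Solutions are always required to satisfy $m>0$. In this class $v\in C([0,t];H^2)$, and \eqref{reg} is equivalent to its time derivative
\begin{equation}\label{veq}
mv_t-Y\Delta v=(c^2+\kappa_\mu')h-m_tv-b\cdot\nabla v-b_t\cdot\nabla\psi_t .
\end{equation}
Solving \eqref{reg} for $Y\Delta\psi_t$, we also obtain
\begin{equation}\label{H4}
\Delta(\psi-\psi_0)=R\big(mv+b\cdot\nabla\psi_t-c^2\Delta\psi_0+(\kappa+\mu-\kappa_\mu)h\big).
\end{equation}
In particular, $\psi\in L^2(H^4)$. Let
\[
\N[\psi]=\|a\|_{L^\infty(L^\infty)}+\|\psi_t\|_{L^\infty(H^3)}+\|v\|_{L^2(H^2)}.
\]

\begin{proposition}\label{prop:reg}
Let $(K,\psi_0,\psi_1)$ be admissible and $0\le t_1\le T$. Any solution $\psi\in\mathbb E_{t_1}$ of \eqref{reg} extends to a solution in $\mathbb E_{t_1+\eta}$. Here $\eta>0$ depends only on $\mu$, $T$, the fixed parameters, and an upper bound for $\N[\psi]$. For $t_1=0$ this is a local existence statement.
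\end{proposition}

\begin{proof}
\emph{The linear problem.} Let $m$ and $b$ be formed from a given function $\phi$ with initial values $(\psi_0,\psi_1)$, $m>0$, and $\N[\phi]<\infty$. Then \eqref{veq} is a linear equation for $v$, with $\psi_t=\psi_1+1*v$. We write it as
\begin{gather*}
v_t-aY\Delta v=a(f-P),\\
f=(c^2+\kappa_\mu')h-m_tv-h_0,\qquad P=b\cdot\nabla v+b_t\cdot\nabla\psi_t-h_0 .
\end{gather*}
Use Galerkin approximations in the Dirichlet eigenfunctions and test with $-e^{-2\sigma s}\Delta v$. The principal term is handled by Lemma~\ref{lem:calc}(iv) with $\gamma=\sqrt a$, together with $|y|_{Y,t}^2\ge\mu\langle y,y\rangle_t$. Moreover,
\[
\|f-P\|_{L^2}\lesssim1+(1+\|\phi_{tt}\|_{H^2})\|v\|_{L^\infty(H^1)}.
\]
The inequalities of Young and Gronwall yield a unique solution $v\in L^2(H^2\cap H_0^1)\cap H^1(L^2)\cap C(H^1_0)$ with $v(0)=\psi_2$.

By (C1) and the definition of $h_0$, we now have $f\in L^2(H^1_0)$, $P\in L^2(H^1)\cap H^1(H^{-1})$, and $P(0)=0$. The same Galerkin argument, testing with $e^{-2\sigma s}q$, solves
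\[
q_t-\Delta(aYq)=\Delta(af)-DP_t,\qquad q(0)=\Delta\psi_2,
\]
in $L^2(H^1_0)\cap H^1(H^{-1})$. Here the term $\langle\nabla a\,Yq,\nabla q\rangle_t$ is of lower order, because $\nabla a$ is bounded and $Y$ is bounded on $L^2(L^2)$.

Define $w$ by $\Delta w=q+DP$ and $w|_{\partial\Omega}=0$. Then $w\in L^2(H^3)\cap H^1(H^1_0)$, $w(0)=\psi_2$, and $w_t-aY\Delta w=a(f-P)$. By uniqueness, $w=v$. Hence, for final times at most $T+1$,
\[
\|v\|_{L^2(H^3)\cap H^1(H^1)}\le\Psi(\N[\phi]),
\]
where $\Psi$ is nondecreasing and depends on $\mu$.

\emph{The fixed point.} Let $\N_1$ bound $\N[\psi]$. Let $\mathcal B$ be the set of $\phi\in\mathbb E_{t_1+\eta}$ that agree with $\psi$ on $[0,t_1]$ and satisfy $\|\phi_{tt}\|_{L^2(H^3)\cap H^1(H^1)}\le\Psi(\N_1+1)$. On $[t_1,t_1+\eta]$, such a $\phi$ satisfies
\[
\|\phi_t-\phi_t(t_1)\|_{L^\infty(H^3)}+\|\phi_{tt}\|_{L^2(H^2)}=O(\sqrt\eta).
\]
So $\N[\phi]\le\N_1+1$ for small $\eta$. By uniqueness and causality, the linear solution map then sends $\mathcal B$ into itself.

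The set $\mathcal B$ is convex and weakly compact. It is nonempty, since it contains the image of the extension of $\psi$ with $\phi_{tt}=0$ for $t>t_1$. Weak convergence in $\mathcal B$ implies convergence of $\phi_t$ in $C(H^2)$, so the map is weakly continuous by linear uniqueness. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\subsubsection{The uniform estimate}
Set
\[
\omega=1+\|v\|_{H^{7/4}}+|\ell|\,\|\Delta\psi\|_{H^{7/4}},\qquad
\Lambda(t)=\sup_{s\le t}\big(\|a\|_{L^\infty}+\|\psi_t\|_{H^{11/4}}\big)+\int_0^t\omega\,ds .
\]
For solutions of \eqref{reg}, the function $\Lambda$ is continuous.

\begin{proposition}\label{prop:est}
Let $(K,\psi_0,\psi_1)$ be admissible, let $t\le T$, and let $\psi\in\mathbb E_t$ solve \eqref{reg}. Then $\|\psi\|_{X_t}\le C\I$, where $C$ depends only on $T$, the fixed parameters, and an upper bound for $\Lambda(t)$. Under \textup{(K2)}, also $\|\psi\|_{L^2(H^4)}\le C\I$.
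\end{proposition}

\subsection*{Discussion of the statement}
The estimate is independent of $\mu$ and $K$, and the top-order norms are controlled by the lower-order quantity $\Lambda$. As in \cite{KN,KMN}, we work with the time-differentiated equation. Since $\Delta v$ need not vanish on $\partial\Omega$, we subtract from it a term obtained by inverting the memory operator. Such inversions go back to MacCamy \cite{MacCamy}.

The resulting unknown $g$ is tested against $ag$, in the spirit of the variable-coefficient commutation of M\'etivier and Schochet \cite{MeS}. Together with Lemma~\ref{lem:calc}(iv), this makes (A3) unnecessary. Quadratic forms of positive type are classical \cite{GLS}, and weighted versions for completely monotone kernels appear in \cite{LM}.

\begin{proof}[Proof of Proposition~\ref{prop:est}]
Implicit constants have the dependence stated for $C$, and (i)--(v) refer to Lemma~\ref{lem:calc}. The algebra $H^{7/4}$ embeds into $L^\infty\cap W^{1,3}$, so its elements are multipliers on $H^1$. We have
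\begin{equation}\label{coeff}
\begin{gathered}
\|m\|_{H^{11/4}}+\|a\|_{H^{11/4}}+\|b\|_{H^{7/4}}+\|b_t\|_{H^{7/4}}\lesssim1,\\
\|a_t\|_{H^{7/4}}+\|b_{tt}\|_{L^3}+\|\operatorname{div}b\|_{L^\infty}\lesssim\omega,\qquad\int_0^t\omega\,ds\lesssim1 .
\end{gathered}
\end{equation}

\emph{Step 1: an unknown that vanishes on the boundary.} Put
\[
V=\psi_2+1*\big(a[(c^2+\kappa_\mu')h-2kv^2]\big),\qquad u=v-V .
\]
If $\ell\ne0$ and (C2) fails, so that $K$ is completely monotone, let $V^\sharp=1*(a(c^2+\kappa'_\mu)h)$. Otherwise let $V^\sharp=0$. The function $v^2$ vanishes on $\partial\Omega$ together with its gradient. Hence $V-V^\sharp-\psi_2$ takes values in $H^2_0$ if $\ell\neq0$. Define
\begin{gather*}
F=-b\cdot\nabla(V-V^\sharp-\psi_2)-h_0,\qquad
\Pi=b\cdot\nabla(u+\psi_2)+b_t\cdot\nabla\psi_t-h_0,\\
\rho=D\Pi,\qquad\rho^\sharp=D(b\cdot\nabla V^\sharp),\qquad g=\Delta v-\rho-\rho^\sharp .
\end{gather*}
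Then $F$ takes values in $H^1_0$, and $u(0)=\Pi(0)=0$. Equation \eqref{veq} becomes
\begin{equation}\label{ueq}
u_t=a(Yg+F).
\end{equation}
Thus $g=D(mu_t-F)$ belongs to $L^2(H^1_0)$. Applying $\Delta$ to \eqref{ueq}, we find, in $L^2(H^{-1})$,
\begin{equation}\label{geq}
g_t-\Delta(aYg)=\Delta(aF)+\Delta V_t-\rho_t^\sharp-D\Pi_t,\qquad g(0)=\Delta\psi_2 .
\end{equation}
Since $b_{tt}\cdot\nabla\psi_t=b_t\cdot\nabla v$, we have
\begin{equation}\label{Pit}
\Pi_t=b\cdot\nabla u_t+3b_t\cdot\nabla u+b_t\cdot\nabla(2V+\psi_2).
\end{equation}
If $\ell=0$, then $F=\Pi=\rho^\sharp=0$ and $g=\Delta v$.

We introduce the nondecreasing functions
\begin{gather*}
\G(t)=\|g\|_{L^\infty(L^2)}+Y_1(g),\qquad J(t)=\I+\int_0^t\omega\E\,ds,\\
\E(t)=\I+\G+\|v\|_{L^\infty(H^2)}+Y_3(v)+\big[D_2(v)+D_1(u_t)+D_0(g)\big],
\end{gather*}
where the bracket is omitted if $\ell=0$. They are finite because $\mu>0$.

From \eqref{kappa}, \eqref{coeff}, and $\|v^2\|_{H^2}\lesssim\|v\|_{L^\infty}\|v\|_{H^2}$, we get
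\begin{equation}\label{low}
\|V\|_{W(H^2)}+\|V^\sharp\|_{W(H^2)}+\|aF\|_{W(H^1)}+\|b_t\cdot\nabla(2V+\psi_2)\|_{W(L^2)}\lesssim J .
\end{equation}
If $V^\sharp\ne0$, then $\rho^\sharp_t=D\big(b_t\cdot\nabla V^\sharp+(c^2+\kappa_\mu')\,b\cdot\nabla(ah)\big)$. Lemma~\ref{lem:CM}, (i), and (ii) give
\begin{equation}\label{sharp}
\|\rho^\sharp\|_{W(L^2)}+D_0(\rho^\sharp)+Y_1(\rho^\sharp)\lesssim J .
\end{equation}

\emph{Step 2: $\E\lesssim\G+J$.} For $\ell=0$ this is elliptic regularity, so let $\ell\ne0$. By \eqref{ueq}, \eqref{low}, and (i)--(iii),
\[
D_1(u_t)\lesssim D_1(Yg)+J\le\G+J,\qquad D_1(u)\le J,\qquad D_2(u)\lesssim D_2(v)+J .
\]
Furthermore, (iii) gives $D_0(b\cdot\nabla u_t)\lesssim D_1(u_t)$ and
\[
D_0(b_t\cdot\nabla u)\lesssim D_1(u)+\int_0^t\|b_{tt}\|_{L^3}D_2(u;s)\,ds\lesssim J .
\]
Hence $Y_0(\rho_t)=D_0(\Pi_t)\lesssim\G+J$ by \eqref{Pit}. Using (i), (v), and \eqref{sharp}, we deduce
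\begin{equation}\label{rho}
\|\rho\|_{L^\infty(L^2)}+D_0(\rho)\lesssim\G+J,\qquad\|v\|_{L^\infty(H^2)}\lesssim\G+J .
\end{equation}

The function $\Pi-b\cdot\nabla u$ vanishes at $t=0$ and has derivative $b_t\cdot\nabla(\psi_2+2v)$. Its $W(H^1)$ norm is therefore $\lesssim J$. Consequently,
\[
Y_1(\rho)=D_1(\Pi)\lesssim D_2(u)+J,
\]
and elliptic regularity yields $Y_3(v)\lesssim\G+J+D_2(v)$. We now apply (v) to $v_t=u_t+V_t$ and obtain
\[
D_2(v)^2\lesssim\big(\G+J+D_2(v)\big)(\G+J).
\]
Thus $D_2(v)+Y_3(v)\lesssim\G+J$. The same bound for $D_0(g)$ follows from \eqref{sharp} and \eqref{rho}.

\emph{Step 3: $\G^2\lesssim J\E$.} We test \eqref{geq} with $e^{-2\sigma s}G$, where $G=ag$. By \eqref{coeff},
\[
\langle g_t,G\rangle_t\ge\tfrac12e^{-2\sigma t}\|\sqrt a\,g(t)\|_{L^2}^2-CJ\E .
\]
For the principal term, use (iv) with $\gamma(s)y=\nabla(a(s)y)$, acting from $H^1_0$ to $L^2$. We have $\|\gamma_t\|\lesssim\omega$ and $\|\gamma(t)y\|_{L^2}\gtrsim\|y\|_{H^1}$. Therefore
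\[
\langle\nabla(aYg),\nabla G\rangle_t\ge C^{-1}|g|_{Y,t}^2-CJ\E,
\]
where $|g|_{Y,t}$ is taken with $H=H^1$.

We turn to the right-hand side of \eqref{geq}. By \eqref{low} and \eqref{sharp}, the terms $\Delta V_t$ and $\rho^\sharp_t$ contribute at most $CJ\G$. Next, write $G=\partial_t(a\,1*g)-a_t\,1*g$ and recall from (i) that $\|1*g\|_{L^\infty(H^1)}\lesssim\G$. Integration by parts in time gives
\[
|\langle\nabla(aF),\nabla G\rangle_t|\lesssim J\G.
\]

It remains to treat $\langle D\Pi_t,G\rangle_t$ for $\ell\ne0$. By (iii), $D_0(G)\lesssim\E$. Inserting \eqref{ueq} into \eqref{Pit}, we get
\[
\Pi_t=ab\cdot Y\nabla g+(b\cdot\nabla a)Yg+3b_t\cdot\nabla u+\Pi_1,\qquad
\Pi_1=b\cdot\nabla(aF)+b_t\cdot\nabla(2V+\psi_2).
\]
Since $\|\Pi_1\|_{W(L^2)}\lesssim J$, (ii) gives $|\langle D\Pi_1,G\rangle_t|\lesssim J\E$. In the other three terms, we move $D$ past the coefficient by means of (iii). The total error is at most
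\[
C\E\int_0^t\Big(\|(ab)_t\|_{L^\infty}Y_1(g;s)+\|(b\cdot\nabla a)_t\|_{L^3}Y_1(g;s)+\|b_{tt}\|_{L^3}D_2(u;s)\Big)ds\lesssim J\E .
\]
Because $DY$ is the identity, what is left equals
\[
\langle b\cdot\nabla G,G\rangle_t+3\langle b_t\cdot D\nabla u,G\rangle_t
=-\tfrac12\langle(\operatorname{div}b)G,G\rangle_t+3\langle b_t\cdot(1*D\nabla u_t),G\rangle_t .
\]
No boundary term arises, since $G$ vanishes on $\partial\Omega$. By (i), $\|1*D\nabla u_t(s)\|_{L^2}\lesssim D_1(u_t;s)$. So this expression is also $\lesssim J\E$. Taking the supremum over time proves $\G^2\lesssim J\E$.

\emph{Step 4: conclusion.} Steps 2 and 3 give $\E\lesssim J$, and Gronwall's inequality gives $\E\lesssim\I$. By (i), $\|\psi_t-\psi_1\|_{L^\infty(H^3)}\lesssim Y_3(v)\lesssim\I$. Finally, under (K2) we have $|R|\le M$, so \eqref{H4} bounds $\Delta\psi$ in $L^2(H^2)$.
\end{proof}

\subsubsection{Uniform well-posedness of the original problem}
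We need a difference estimate, which follows the proof of \cite[Theorem 3.2]{KMN}. For two triples $(K,\psi_0,\psi_1)$ and $(K^*,\psi_0^*,\psi_1^*)$, let
\[
d=\|\psi_0-\psi_0^*\|_{H^1}+\|\psi_1-\psi_1^*\|_{L^2}+\|\kappa-\kappa^*\|_{L^1(0,T)}.
\]

\begin{lemma}\label{lem:diff}
Let $K$ satisfy \textup{(K1)}. Let $\psi\in X_T$ solve \eqref{ibvp} with right-hand side $f\in L^1(L^2)$ and with $m\ge\underline m>0$. Let $\psi^*\in X_T$ solve \eqref{ibvp} for the triple $(K^*,\psi_0^*,\psi_1^*)$. Then
\[
\|\psi-\psi^*\|_{\mathrm E}\le C\big(d+\|f\|_{L^1(L^2)}\big),
\]
where $C$ depends only on $T$, $\underline m$, the fixed parameters, and bounds for the two $X_T$ norms.
\end{lemma}

\begin{proof}
With $\bar\psi=\psi-\psi^*$ and $\bar\kappa=\kappa-\kappa^*$, we have
\begin{equation}\label{diff}
\begin{aligned}
&m\bar\psi_{tt}+b\cdot\nabla\bar\psi_t-c^2\Delta\bar\psi-K*\Delta\bar\psi_t\\
&\qquad=f-2k\psi_{tt}^*\bar\psi_t-2\ell\nabla\psi_t^*\cdot\nabla\bar\psi+\bar\kappa\,\Delta\psi_1^*+\bar\kappa*\Delta\psi_{tt}^* .
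\end{aligned}
\end{equation}
Test with $e^{-2\sigma s}\bar\psi_t$. The memory term is nonnegative by (K1), and the convection term equals $-\frac12\langle(\operatorname{div}b)\bar\psi_t,\bar\psi_t\rangle_t$. The functions $m_t$, $\operatorname{div}b$, $\psi_{tt}^*$, and $\nabla\psi_t^*$ are bounded in $L^1(L^\infty)$. The last two terms of \eqref{diff} have $L^1(L^2)$ norm at most $C\|\bar\kappa\|_{L^1}$. Gronwall's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
There are $T,C>0$, depending only on the fixed parameters, such that for every admissible triple, problem \eqref{ibvp} has a unique solution $\psi\in X_T$. It satisfies
\[
1+2k\psi_t\ge1/C,\qquad\|\psi\|_{X_T}\le C\big(\|\psi_0\|_{H^4}+\|\psi_1\|_{H^4}\big).
\]
If $\ell=0$ and \textup{(K2)} holds, the same bound is valid for $\|\psi\|_{L^2(0,T;H^4)}$.
\end{theorem}

\begin{proof}
By \eqref{data}, $\Lambda(0)\le\Lambda_0$ for a constant $\Lambda_0$ depending only on the fixed parameters. Let $\psi$ solve \eqref{reg} on $[0,t]$, with $t\le1$ and $\Lambda(t)\le\Lambda_0+1$. Proposition~\ref{prop:est} bounds $\|\psi\|_{X_t}$. Interpolating between $H^2$ and $H^3$ gives
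\[
\|\psi_t-\psi_1\|_{L^\infty(H^{11/4})}\lesssim t^{1/4},
\]
and also $\int_0^t\omega\,ds\lesssim t^{1/2}$. Hence $\Lambda(t)\le\Lambda_0+\frac12$ for $t\le T$, with $T$ independent of $\mu$ and of the triple. By the continuity of $\Lambda$ and Proposition~\ref{prop:reg}, there are solutions $\psi^\mu$ on $[0,T]$ that obey the asserted bounds.

These functions solve \eqref{ibvp} with right-hand side
\[
f_\mu=\mu\Delta(\psi^\mu_t-\psi_1)+(\kappa_\mu-\kappa)h,\qquad\|f_\mu\|_{L^1(L^2)}\lesssim\mu.
\]
Along a sequence $\mu\searrow0$, $\psi^\mu$ converges weakly-$*$ in $X_T$. By the Aubin--Lions lemma, $\psi_t^\mu$ converges strongly in $C([0,T];H^2)$. The limit therefore solves \eqref{ibvp} and inherits the bounds. Uniqueness follows from Lemma~\ref{lem:diff}.
\end{proof}

Under (A1) and (A3), the remaining regularity stated in \cite{KMN} is recovered as follows. The bound on $Y_3(v)$ controls $\int_0^t(K*\nabla\Delta v,\nabla\Delta v)_{L^2}\,ds$, since the exponential weight can be removed by integration by parts. By (A3), $Y\Delta v$ is then bounded in $L^2(H^1)$, and \eqref{veq} yields $\psi\in W^{3,1}(0,T;H^1_0)$ in the limit. If $\ell=0$, then moreover $\Delta\psi$ vanishes on $\partial\Omega$, because $\Delta v=g$ does.

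\subsection*{Verifying the assumptions for relevant classes of kernels}
We first compare our assumptions with those of \cite{KMN}. Note that \eqref{ibvp} only involves $K|_{[0,T]}$.

\begin{lemma}\label{lem:old}
Let $K$ satisfy \textup{(A1)} and $\int_0^{T_0}(K*y)y\,ds\ge0$ for all $y\in L^2(0,T_0)$. Let $0<T<T_0$. Then $K$ agrees on $[0,T]$ with a kernel that satisfies \textup{(K1)}, where $\sigma$ depends only on $T,T_0,A,c$. If \textup{(A2)} holds, that kernel also satisfies \textup{(K2)} with $M=2/c^2$.
\end{lemma}

\begin{proof}
The case $K=\varepsilon\delta_0$ is immediate. Otherwise, choose an even $\theta\in C_c^\infty(-T_0,T_0)$ with $0\le\theta\le1$ and $\theta=1$ on $[-T,T]$. The Fourier transform of $p(t)=\theta(t)e^{-\sigma|t|}$ is
\[
\frac{2\sigma}{\sigma^2+\xi^2}+O\Big(\frac{\sigma^2e^{-\sigma T}}{1+\xi^2}\Big),
\]
which is positive for large $\sigma$. By the Boas--Kac theorem \cite{BK}, a continuous function supported in $[-L,L]$ with nonnegative Fourier transform is the autocorrelation of an $L^2$ function supported in an interval of length $L$. Thus $p(t)=\int f(s)\overline{f(s-t)}\,ds$ for some $f\in L^2$ with compact support in $(0,T_0)$.

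For $y(s)=\overline{f(s)}e^{i\xi s}$ and $\lambda=\sigma+i\xi$, we obtain
\[
0\le\re\int_0^{T_0}(K*y)\,\overline y\,ds=\re\widehat{\theta K}(\lambda).
\]
So $\theta K$ satisfies (K1). Now apply (A2) to the same $y$ with $f$ mollified, and remove the mollification by dominated convergence. This gives
\[
0\le\re\int_0^{T_0}K(t)e^{-i\xi t}\big(i\xi p-p'\big)\,dt=\re\big(\lambda\widehat{\theta K}-\widehat{\theta'K}\big).
\]
Finally, $|\widehat{\theta'K}|\le A\|\theta'\|_\infty e^{-\sigma T}\le c^2/2$ for large $\sigma$.
\end{proof}

\subsubsection*{Completely monotone kernels}
By Bernstein's theorem, $\re\widehat K\ge0$ and $\re(\lambda\widehat K)\ge0$ for $\re\lambda>0$. Hence (K1) and (K2) hold with any $\sigma>0$, any $A\ge\widehat K(\sigma)$, and $M=c^{-2}$. For \eqref{ML} with $\alpha\le\beta$, we have $\widehat K_\tau(\sigma)\le\delta(\tau_\theta\sigma)^{\alpha-\beta}$ for all $\tau$.

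\subsubsection*{Mittag-Leffler kernels with $\alpha>\beta$}
The limit $\tau\searrow0$ is left out in \cite{KMN} for these kernels when $\ell\neq0$, because (A2) is not available uniformly. For $0\le\arg\lambda<\pi/2$, formula \eqref{ML} gives
\[
|\arg\widehat K_\tau|<\pi/2,\qquad0\le\arg(\lambda\widehat K_\tau)\le(1+\alpha-\beta)\pi/2.
\]
So (K2) holds with $1/M=c^2\cos((\alpha-\beta)\pi/2)$. The bound $|E_{\alpha,\beta}(-x)|\le C/(1+x)$ for $x\ge0$ \cite[Theorem 1.6]{Pod} gives $\|K_\tau\|_{L^1(0,\infty)}\le C\delta(\tau_\theta/\tau)^{\alpha-\beta}$. Thus (K1) holds uniformly when $\tau_\theta/\tau$ is fixed, which is the scaling used in \cite{KMN}.

\subsubsection*{Kernels without uniform coercivity}
For $K=\varepsilon^{-1}(1-t/\varepsilon)_+$, both $\widehat K$ and $\lambda\widehat K$ have nonnegative real part. So (K1) and (K2) hold uniformly in $\varepsilon$. Assumption (A3) does not, because $K*\cos(2\pi t/\varepsilon)=(2\pi)^{-1}\sin(2\pi t/\varepsilon)$ for $t>\varepsilon$.

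\subsection{Limiting behavior}
The next result needs no smallness of the final time.

\begin{theorem}\label{thm:limit}
Let $T>0$ be arbitrary. Let $\psi^*\in X_T$ solve \eqref{ibvp} for some triple $(K^*,\psi_0^*,\psi_1^*)$, with $1+2k\psi_t^*>0$ on $\overline\Omega\times[0,T]$. There are $\eta,C>0$, depending only on $T$, $\psi^*$, and the fixed parameters, with the following property. For every admissible triple with $d\le\eta$, problem \eqref{ibvp} has a unique solution $\psi\in X_T$, and
\[
\|\psi\|_{X_T}\le C\I,\qquad\|\psi-\psi^*\|_{\mathrm E}\le Cd .
\]
In particular, admissible data that are small enough in $H^1\times L^2$ yield solutions up to any prescribed time, uniformly in $K$.
\end{theorem}

\begin{proof}
Let $\Lambda^*$ be the value of $\Lambda(T)$ for $\psi^*$. For small $\eta$, interpolation gives $\Lambda(0)\le\Lambda^*+\frac12$. Let $\psi$ solve \eqref{reg} on $[0,t]$ with $t\le T$ and $\Lambda(t)\le\Lambda^*+1$. By Proposition~\ref{prop:est} and Lemma~\ref{lem:diff}, the difference $\bar\psi=\psi-\psi^*$ satisfies
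\[
\|\bar\psi\|_{X_t}\le C,\qquad\|\bar\psi\|_{\mathrm E}\le C(d+\mu).
\]
By interpolation, $\bar\psi$ in $W^{1,\infty}(H^{11/4})$ and $\ell\Delta\bar\psi$ in $L^1(H^{7/4})$ are bounded by a positive power of $d+\mu$. Equation \eqref{diff} then gives a bound of this form for $\bar\psi_{tt}$ in $L^1(L^2)$. Interpolating once more gives it in $L^1(H^{7/4})$.

Hence $\Lambda(t)\le\Lambda^*+\frac12$ if $\eta$ and $\mu$ are small. By continuity and Proposition~\ref{prop:reg}, the regularized solutions exist on $[0,T]$. We let $\mu\searrow0$ as before. For the last statement, take $\psi^*=0$ and $K^*=K$.
\end{proof}

\begin{corollary}\label{cor:rates}
Fix data that satisfy \eqref{data} and \textup{(C1)}. If $\ell\ne0$ and the kernels are given by \eqref{ML} with $\alpha>\beta$, assume also \textup{(C2)}. In each case below, let $\psi^*\in X_T$ be a solution for the limiting kernel $K^*$, with $1+2k\psi^*_t>0$ on $\overline\Omega\times[0,T]$. Then $\psi$ exists on $[0,T]$ for small values of the parameter, and the following rates hold.
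\begin{enumerate}
\item[(a)] For Abel and Mittag-Leffler kernels with $\delta\searrow0$, we have $K^*=0$ and $\|\psi-\psi^*\|_{\mathrm E}\lesssim\delta$.
\item[(b)] For \eqref{ML} with $\alpha\le\beta$ and $\tau\searrow0$, we have $K^*=\delta\tau_\theta^{\alpha-\beta}g_{\beta-\alpha}$ and $\|\psi-\psi^*\|_{\mathrm E}\lesssim\tau^\alpha$.
\item[(c)] For \eqref{ML} with $\alpha>\beta$, $\tau_\theta/\tau$ fixed, and $\tau\searrow0$, we have $K^*=0$ and $\|\psi-\psi^*\|_{\mathrm E}\lesssim\tau^{\alpha-\beta}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:limit}, it suffices to bound $\|\kappa-\kappa^*\|_{L^1(0,T)}$, and we do so as in \cite{KMN0}. Case (a) is immediate. In case (b), the Laplace transform shows that
\[
\kappa^*-\kappa=\delta\tau_\theta^{\alpha-\beta}t^{\beta-\alpha}E_{\alpha,1+\beta-\alpha}\big(-(t/\tau)^\alpha\big).
\]
This function is nonnegative, and its integral is
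\[
\delta\tau_\theta^{\alpha-\beta}T^{1+\beta-\alpha}E_{\alpha,2+\beta-\alpha}\big(-(T/\tau)^\alpha\big)=O(\tau^\alpha).
\]
In case (c), $|\kappa(t)|\lesssim(t/\tau)^\beta|E_{\alpha,\beta+1}(-(t/\tau)^\alpha)|\lesssim(\tau/t)^{\alpha-\beta}$.
\end{proof}

\section{Necessity of the assumptions}\label{sec:nec}

\subsection{The boundary conditions}

\begin{proposition}\label{prop:nec}
Let $\psi_0,\psi_1\in H^4\cap H^1_0$ satisfy \eqref{data}.
\begin{enumerate}
\item[(a)] Let $\ell\ne0$, and let $\psi\in X_T$ solve \eqref{ibvp} with $\Delta\psi=0$ on $\partial\Omega\times(0,T)$. Then $\partial_\nu\psi_0\,\partial_\nu\psi_1=0$ on $\partial\Omega$.
\item[(b)] Problem \eqref{ibvp} has a local solution in $X_T$ for every completely monotone kernel if and only if \textup{(C1)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
The equation holds in $L^\infty(H^1)$ and $\psi_{tt}$ vanishes on $\partial\Omega$, which gives \eqref{trace}. In (a), the left-hand side of \eqref{trace} vanishes. Since $\psi_t\in C([0,T];H^2)$, we may evaluate the right-hand side at $t=0$, which gives the claim.

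In (b), sufficiency is Theorem~\ref{thm:main}. For necessity, note that $\psi_t$ is weakly continuous in $H^3$. For $K=0$, the equation also makes $\psi_{tt}$ weakly continuous in $H^2$ near $t=0$, with initial value $\psi_2$. Evaluating \eqref{trace} and its time derivative at $t=0$ gives $\psi_2=0$ and $c^2h=h_0$ on $\partial\Omega$. For $K=\delta_0$, \eqref{trace} at $t=0$ gives $\psi_2+h=0$ on $\partial\Omega$. Together these are (C1).
\end{proof}

Let $\psi_0=\psi_1$ be a small nonzero multiple of the first Dirichlet eigenfunction. These data satisfy the hypotheses of \cite[Theorem 3.1]{KMN}, but they violate the conclusion of (a). So the solution space in that theorem has to be changed when $\ell\ne0$.

\subsection{The nonresonance condition}
Consider the kernels $K_N(t)=e^{-t}\cos Nt$. We have $K_N*y=\re z$, where $z_t=(iN-1)z+y$ and $z(0)=0$. Hence
\[
\int_0^t(K_N*y)y\,ds=\tfrac12|z(t)|^2+\int_0^t|z|^2ds\ge\int_0^t|K_N*y|^2ds.
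\]
Thus (A1), (A3), and (K1) hold uniformly in $N$.

\begin{theorem}\label{thm:counter}
Let $\Omega=(0,1)$, $k\in\mathbb R$, and $\ell\ne0$. There are smooth data $(\psi_0,\psi_1^N)$ that satisfy \textup{(C1)} and \textup{(C2)}, with $\|\psi_0\|_{H^4}$ as small as we please and $\|\psi_1^N\|_{H^4}\to0$, such that the following holds. There is no $T>0$ for which, along a sequence $N\to\infty$, problem \eqref{ibvp} with $K=K_N$ has solutions that are bounded in $W^{2,\infty}(0,T;H^2)\cap W^{1,\infty}(0,T;H^3)$.
\end{theorem}

\begin{proof}
The idea is to send a wave of the resonant frequency into the boundary.

\emph{Step 1: the data.} Take $B>0$ small. Choose a small smooth $\psi_0$ that equals $-Bx/(2\ell)$ on $[0,\frac12]$ and vanishes near $x=1$. Put
\[
s=(\log N)^2,\qquad w_0=\frac{ic}{\sqrt{1+c^2}},\qquad\lambda=s+Nw_0,\qquad\mathcal C=c^2+\lambda\widehat K_N(\lambda).
\]
With $w=\lambda/N$, we have $\mathcal C=c^2+w^2/(w^2+1)+O(1/N)$, and the main part vanishes at $w=w_0$. Taylor expansion gives
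\[
\lambda\mathcal C=-2c^2(1+c^2)s+O(1),\qquad|\mathcal C|\asymp s/N .
\]
Let $\vartheta=1/B-\mathcal C/B^3+O(|\mathcal C|^2)$ be the root of $\mathcal C\vartheta^2+B\vartheta=1$ near $1/B$. Then $\zeta=\lambda\vartheta$ satisfies
\begin{equation}\label{zeta}
\lambda^2-B\lambda\zeta-\mathcal C\zeta^2=0,\qquad\re\zeta\asymp s,\qquad\im\zeta\asymp N .
\end{equation}
Fix $0\le\chi\in C_c^\infty(0,1)$ with $\chi\not\equiv0$, and set
\[
\psi_1^N(x)=N^{-4}\chi(sx)\cos(x\im\zeta).
\]
Then $\|\psi_1^N\|_{H^4}\lesssim s^{-1/2}$, and (C1) and (C2) hold. Writing the cosine as a sum of exponentials and integrating by parts in the oscillating term, we find
\begin{equation}\label{excite}
\Big|\int_0^1\psi_1^Ne^{-\zeta x}\,dx\Big|\gtrsim N^{-4}s^{-1}.
\end{equation}

\emph{Step 2: a local energy estimate.} Suppose that bounded solutions exist. After decreasing $T$, we have $m\ge\frac12$. Let $\phi=\psi+Bx/(2\ell)$ and $z=e^{(iN-1)t}*\phi_{xt}$. The density $e=\frac12(m\phi_t^2+c^2\phi_x^2+|z|^2)$ satisfies
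\[
e_t=\partial_x\big[\phi_t(c^2\phi_x+\re z)-\tfrac12b\,\phi_t^2\big]+\tfrac12(m_t+b_x)\phi_t^2-|z|^2 .
\]
The flux vanishes at $x=0$ and is bounded by $c_*e$, with $c_*$ independent of $N$. The function $m_t+b_x$ is uniformly bounded. Decrease $T$ so that $c_*T\le\frac14$, and integrate over $0<x<\frac12-c_*t$. On $I=(0,\frac14)$, Gronwall's inequality gives
\[
\|\phi_t\|_{L^2(I)}+\|\phi_x\|_{L^2(I)}\lesssim N^{-4}.
\]
Both functions are bounded in $H^2(I)$, and $\|f\|_{L^\infty}\lesssim\|f\|_{L^2}^{3/4}\|f\|_{H^2}^{1/4}$. So $q=k\phi_t^2+\ell\phi_x^2$ is $O(N^{-6})$ on $I\times[0,T]$.

\emph{Step 3: the boundary layer.} On $I$, the function $\phi$ has initial values $(0,\psi_1^N)$ and solves
\[
\phi_{tt}-B\phi_{xt}-c^2\phi_{xx}-K_N*\phi_{xxt}=-q_t.
\]
Let $\Phi=\int_0^Te^{-\lambda t}\phi\,dt$. All terms produced by the truncation at $t=T$, including the tail of the convolution, are $O(Ne^{-sT})$. They are therefore smaller than any power of $1/N$. Hence
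\begin{equation}\label{ode}
\lambda^2\Phi-B\lambda\Phi'-\mathcal C\Phi''=\psi_1^N+O(N^{-5})\quad\text{uniformly on }\overline I,\qquad\Phi(0)=0 .
\end{equation}
Multiply by $e^{-\zeta x}$ and integrate over $I$. By \eqref{zeta}, the left-hand side reduces to $\mathcal C\Phi'(0)$ and to terms at $x=\frac14$ of size $O(Ne^{-\re\zeta/4})$. Thus \eqref{excite} gives $|\Phi'(0)|\gtrsim N^{-3}s^{-2}$. Evaluating \eqref{ode} at $x=0$ then yields
\[
|\Phi''(0)|\gtrsim N^{-1}s^{-3}.
\]

On the other hand, integration by parts in time and the assumed bounds give $\|\Phi\|_{H^2(I)}\lesssim N^{-2}$ and $\|\Phi\|_{H^3(I)}\lesssim N^{-1}$. Therefore
\[
|\Phi''(0)|\lesssim\|\Phi\|_{H^2(I)}^{1/2}\|\Phi\|_{H^3(I)}^{1/2}\lesssim N^{-3/2}.
\]
This is a contradiction for large $N$.
\end{proof}

\section*{Discussion}
Uniform well-posedness of \eqref{ibvp} requires neither small data nor a coercive kernel. For the Westervelt equation in potential form, boundedness and positivity of the kernel suffice. The quadratic gradient nonlinearity acts on the boundary through \eqref{trace}. It changes the compatibility conditions, and it rules out a uniform theory of the above form based on positivity alone.

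Some questions remain. We do not know whether (C2) is needed for kernels that are not completely monotone. Theorem~\ref{thm:counter} shows that (K2) cannot be omitted, but not that it is the weakest possible condition. We have also not treated the Blackstock equation. Its trace is again \eqref{trace}, so Proposition~\ref{prop:nec}(a) applies to it as well.

\end{document}
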